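\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\baselineskip=17pt

\title[The time spent in the lead in the prime number race]{The time spent in the lead in the Shanks--R\'enyi prime number race}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $a_1,\dots,a_r$ be distinct reduced residues modulo $q$, and let $\lambda(X)$ be the proportion of integers $n\leq X$ with $\pi(n;q,a_1)>\dots>\pi(n;q,a_r)$. In 1962 Knapowski and Tur\'an asked for the asymptotic behavior of $\lambda(X)$ in the case $r=2$. We answer this question under the Generalized Riemann Hypothesis GRH and the Linear Independence Hypothesis LI. The function $\lambda(X)$ never converges, but it has a limiting distribution. For $r=2$ this distribution tends to L\'evy's arcsine law as $q\to\infty$, and we estimate its tails down to $q^{-2+\eta}$. For fixed $r$, the lower and upper natural densities of each ordering are within $q^{-2+o(1)}$ of $0$ and $1$. Finally, if $q$ is a large prime, then each of the $(q-1)!$ orderings of all the reduced classes has upper natural density $1-o(1)$, and we determine exactly which sequences of moduli share this property.
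\end{abstract}

\maketitle

\section{Introduction}

Let $q\geq 3$ and $2\leq r\leq \phi(q)$, and let $a_1,\dots,a_r$ be distinct reduced residues modulo $q$. The most direct way of keeping score in the Shanks--R\'enyi prime number race is to compute
$$
\lambda_{q;a_1,\dots,a_r}(X):=\frac1X\#\{n\leq X:\ \pi(n;q,a_1)>\pi(n;q,a_2)>\dots>\pi(n;q,a_r)\}.
$$
How does this proportion behave as $X\to\infty$? Its lower and upper limits, which we denote by $d^-_{q;a_1,\dots,a_r}$ and $d^+_{q;a_1,\dots,a_r}$, are the lower and upper natural densities of the ordering. We omit the subscripts when the race is understood.

For $r=2$ this question is one of the problems raised by S. Knapowski and P. Tur\'an \cite{KT} in 1962 (see also \cite{FK}). They count ties as wins, which amounts to studying $1-\lambda_{q;a_2,a_1}$. As a precise form of Chebyshev's bias, they conjectured that $\lambda_{4;1,3}(X)\to0$. This was refuted under the Generalized Riemann Hypothesis GRH by J. Kaczorowski \cite{Ka1}, who proved that the class $1$ leads on a set of positive lower density. In \cite{Ka2} he showed, again under GRH, that $\lambda_{4;1,3}(X)$ has no limit.

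Most later work has followed M. Rubinstein and P. Sarnak \cite{RS} in replacing natural by logarithmic density. Besides GRH they assumed the Linear Independence Hypothesis LI. For us this means that the nonnegative ordinates of the non-trivial zeros of the functions $L(s,\chi)$, where $\chi$ runs over the non-principal characters modulo $q$, are linearly independent over $\mathbb{Q}$ when listed with multiplicity. They proved that each ordering then has a positive logarithmic density $\delta_{q;a_1,\dots,a_r}$, and that the joint distribution of the $r$ error terms becomes Gaussian as $q\to\infty$. The rate of this convergence and the large deviations were determined by Y. Lamzouri \cite{La}. Precise estimates for $\delta_{q;a_1,\dots,a_r}$ are due to D. Fiorilli and G. Martin \cite{FiM} for $r=2$, and to A. J. Harper and Y. Lamzouri \cite{HL} for growing $r$. These results describe the race at one moment, whereas $\lambda(X)$ depends on its whole history.

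In this paper we describe the behavior of $\lambda(X)$ under the same two hypotheses. Our first result, which is the softest, concerns a fixed modulus.

\begin{Thm}
Assume GRH and LI. For every race there is an absolutely continuous probability measure $\nu=\nu_{q;a_1,\dots,a_r}$ on $[0,1]$, with mean $\delta$, such that
$$
\lim_{Y\to\infty}\frac1{\log Y}\int_1^Yf(\lambda(X))\frac{dX}{X}=\int_0^1f\,d\nu
$$
for all continuous $f$. Moreover $0<d^-<\delta<d^+<1$. In particular, no ordering has a natural density.
\end{Thm}

Since $\delta_{q;a,b}\to1/2$ as $q\to\infty$, one might expect $\nu_{q;a,b}$ to concentrate at $1/2$. We prove that it approaches the arcsine law instead, whose density is smallest at $1/2$.

\begin{Thm}
Assume GRH and LI. Fix $r\geq2$, and let $W_1,\dots,W_r$ be independent standard Brownian motions. As $q\to\infty$, the measure $\nu_{q;a_1,\dots,a_r}$ converges weakly, uniformly in $a_1,\dots,a_r$, to the law of
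$$
\meas\{0<u\leq1:\ W_1(u)>\dots>W_r(u)\}.
$$
Moreover, if $\eta>0$ is fixed and $q$ is large, then for all distinct reduced residues $a,b$ and all $q^{-2+\eta}\leq\eps\leq1/2$ we have
$$
\nu_{q;a,b}([0,\eps])=\frac2\pi\arcsin(\sqrt\eps)\,\exp\left(O\left(\frac{(\log\log q)^{3/2}}{\sqrt{\log q}}\log\frac1\eps\right)\right),
$$
and the same estimate holds for $\nu_{q;a,b}([1-\eps,1])$.
\end{Thm}

Thus the extreme natural densities of a two-way race are very close to $0$ and $1$. The same is true for any fixed number of contestants, even if we require them to beat every other class.

\begin{Thm}
Assume GRH and LI. Fix $r\geq1$, let $q$ be large, and let $a_1,\dots,a_r$ be distinct reduced residues modulo $q$. For a set of $X$ of positive lower logarithmic density, the inequalities
$$
\pi(n;q,a_1)>\dots>\pi(n;q,a_r)>\max_{\substack{(b,q)=1\\ b\not\equiv a_1,\dots,a_r}}\pi(n;q,b)
$$
hold for all but at most $7X(\log q)^8/q^2$ integers $n\leq X$. Consequently, if $r\geq 2$ then
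$$
d^-_{q;a_1,\dots,a_r}\leq\frac{7(\log q)^8}{q^2}\quad\text{and}\quad d^+_{q;a_1,\dots,a_r}\geq1-\frac{7(\log q)^8}{q^2}.
$$
\end{Thm}

We finally turn to the race among all $\phi(q)$ classes. There are now $\phi(q)!$ orderings $\sigma$, so almost all of them have a very small logarithmic density. Nevertheless, when $q$ is prime, the time up to $X$ can be shared among them in essentially any way. Let $q_0$ be the least conductor of a non-principal character modulo $q$, that is, the least divisor of $q$ which is $4$ or an odd prime.

\begin{Thm}
Assume GRH and LI. There is an absolute constant $c>0$ with the following property. For every probability vector $(p_\sigma)$ indexed by the orderings of all the reduced residues modulo $q$, we have
$$
\sum_\sigma|\lambda_{q;\sigma}(X)-p_\sigma|\ll(\log q_0)^{-c}
$$
for a set of $X$ of positive lower logarithmic density, with an absolute implied constant. In particular $d^+_{q;\sigma}=1-O((\log q_0)^{-c})$ for every $\sigma$. On the other hand, some ordering satisfies $d^+_{q;\sigma}\leq1-c(q_0)$, where $c(q_0)>0$ depends only on $q_0$. Hence $\min_\sigma d^+_{q;\sigma}\to1$ along a sequence of moduli if and only if $q_0\to\infty$.
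\end{Thm}

The proofs use the random model of \cite{RS}, regarded as a random function of time. Theorem 2 comes from Weil's explicit formula and a normal approximation in many dimensions. Such approximations were applied to prime number races in \cite{HL}, and a Gaussian law for primes in several short intervals was obtained under RH and LI by S.-K. Leung \cite{Leu}. For Theorem 3 we tilt the model by a Riesz product. For Theorem 4 we use a fixed point argument to choose the phases of the zeros so that the random function follows a prescribed path exactly. The step from one such choice to a set of positive density is familiar from the proofs of Voronin's universality theorem. We do not claim that the exponents $2$ and $c$ in Theorems 3 and 4 are best possible.

\section{The random path: Proof of Theorem 1}

We assume GRH and LI from now on. In this section $q$ is fixed, and implied constants may depend on it. Let $E(x)$ be the vector, indexed by the reduced residues, with entries
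$$
E(x;q,a)=\frac{\log x}{\sqrt x}\big(\phi(q)\pi(x;q,a)-\pi(x)\big).
$$
Let $\Gamma$ be the set of positive ordinates of all the $L(s,\chi)$ with $\chi\neq\chi_0$. Let $\T$ be the compact group of sequences $z=(z_\gamma)_{\gamma\in\Gamma}$ with $|z_\gamma|=1$, endowed with its Haar probability measure $\pr$. If $\gamma<0$ is an ordinate of $L(s,\chi)$, then $-\gamma$ is an ordinate of $L(s,\overline\chi)$, and we put $z_\gamma=\overline{z_{-\gamma}}$. By LI and the Kronecker--Weyl theorem, the curve $z(t)=(e^{i\gamma t})_{\gamma\in\Gamma}$ and all its translates are equidistributed in $\T$.

Writing $\gamma_\chi$ for the ordinates of $L(s,\chi)$, of both signs, we define
$$
e_\tau(t)=\frac{e^{i\tau t}}{\frac12+i\tau},\qquad \Psi_\chi(t;z)=\sum_{\gamma_\chi}z_{\gamma_\chi}e_{\gamma_\chi}(t).
$$
Let $F(t;z)$ be the real vector with entries
\begin{equation}\label{F}
F_a(t;z)=-C_q(a)-\sum_{\chi\neq\chi_0}\overline\chi(a)\Psi_\chi(t;z),\quad\text{where}\quad C_q(a)=\sum_{\substack{\chi\neq\chi_0\\ \chi^2=\chi_0}}\chi(a).
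\end{equation}
The law of $F(0;z)$ is the limiting distribution of Rubinstein and Sarnak.

\begin{lem}\label{path}
Let $I$ be a bounded interval. The series for $F(\cdot\,;z)$ converges in $L^2(I)$, uniformly in $z$, and defines a continuous map from $\T$ to $L^2(I)$. Moreover
$$
\lim_{t\to\infty}\int_I|E(e^{t+s})-F(s;z(t))|^2ds=0.
$$
\end{lem}

\begin{proof}
We majorize the indicator function of $[y,y+1]$ by a multiple of a translated Fej\'er kernel. Since $[j,j+1]$ contains $O(\log(|j|+2))$ ordinates, this gives, uniformly in $y$, $z$ and $T'>T\geq2$,
\begin{equation}\label{tail}
\int_y^{y+1}\Big|\sum_{T<|\gamma_\chi|\leq T'}z_{\gamma_\chi}e_{\gamma_\chi}(t)\Big|^2dt\ll\sum_{\substack{|\gamma_\chi|,|\gamma_\chi'|>T\\|\gamma_\chi-\gamma_\chi'|\leq1}}\frac1{|\gamma_\chi\gamma'_\chi|}\ll\frac{\log^2T}{T}.
\end{equation}
The first assertion follows. By Lemma 2.1 of \cite{RS} we have
$$
E(x;q,a)=-C_q(a)+x^{-1/2}\sum_{\chi\neq\chi_0}\overline\chi(a)\psi(x,\chi)+O(1/\log x).
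$$
We insert the explicit formula for $\psi(x,\chi)$ (Chapter 19 of \cite{Da}), truncated at height $e^t$. For $s\in I$, the vector $E(e^{t+s})$ then differs by $O_I(1/t)$ from the corresponding partial sum of $F(s;z(t))$. The rest of the series is bounded by \eqref{tail}.
\end{proof}

We call $m:\R^{\phi(q)}\to\R$ a \emph{margin} if it is the minimum of a non-empty family of differences $x_a-x_b$ with $a\neq b$. The ordering $(a_1,\dots,a_r)$ corresponds to $m(x)=\min_{j<r}(x_{a_j}-x_{a_{j+1}})$. Every margin is positively homogeneous and satisfies
\begin{equation}\label{lip}
|m(x)-m(y)|\leq2|x-y|_\infty.
\end{equation}
Let $X\lambda_m(X)$ be the number of integers $2\leq n\leq X$ with $m(E(n))>0$, and put
$$
\Theta_m(z)=\int_{-\infty}^0e^t\,\one\{m(F(t;z))>0\}\,dt.
$$

\begin{lem}\label{transfer}
\textup{(i)} If $t_j\to\infty$ and $z(t_j)\to z$, then $\liminf_j\lambda_m(e^{t_j})\geq\Theta_m(z)$.

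\textup{(ii)} Let $z\in\T$ and $\eps>0$. The set of $X$ such that $\lambda_m(X)>\Theta_m(z)-\eps$ for all margins $m$ has positive lower logarithmic density.

\textup{(iii)} The limiting logarithmic distribution of $\lambda_m(X)$ exists, and is the law of $\Theta_m$.
\end{lem}

\begin{proof}
For $L\geq1$ and $t\geq L+1$ we have
$$
\lambda_m(e^t)=\int_{-L}^0e^s\,\one\{m(E(e^{t+s}))>0\}\,ds+O(e^{-L}).
$$
By Lemma \ref{path}, every subsequence of $(t_j)$ has a further subsequence along which $E(e^{t_j+s})\to F(s;z)$ for almost all $s$. Thus (i) follows from Fatou's lemma. There are only finitely many margins, so (i) shows that the inequalities in (ii) hold at $X=e^t$ whenever $t$ is large and $z(t)$ lies in a suitable neighborhood of $z$. Equidistribution now gives (ii).

If $m(F(s;z))\neq0$ for almost all $s$, then dominated convergence improves (i) to $\lambda_m(e^{t_j})\to\Theta_m(z)$. For fixed $s$ and $a\neq b$, the law of $F_a(s;z)-F_b(s;z)$ has no atoms, since a zero of any $L(s,\chi)$ with $\chi(a)\neq\chi(b)$ contributes an independent summand without atoms. By Fubini's theorem, the improved form of (i) therefore holds for almost every $z$. Part (iii) follows from equidistribution and the continuous mapping theorem.
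\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $m$ be the margin of the ordering, and $m'$ that of the reverse ordering. By Lemma \ref{transfer}, $\nu$ exists and is the law of $\Theta_m$. Its mean is $\pr(m(F(0;z))>0)=\delta$, which is positive by \cite{RS}.

Put $f(x)=\min(1,\max(m(x),0))$. We apply equidistribution to the partial sums of $F$, and then use \eqref{tail}. This shows that for \emph{every} $z$,
$$
\lim_{Y\to\infty}\frac1Y\int_{-Y}^0f(F(t;z))\,dt=\ex f(F(0;\cdot))>0.
$$
Hence $\Theta_m(z)>0$ for every $z$. By Lemma \ref{path} and Fatou's lemma, $\Theta_m$ is lower semicontinuous. Since $\T$ is compact, Lemma \ref{transfer}(i) yields
\begin{equation}\label{min}
d^-\geq\min_{z\in\T}\Theta_m(z)>0.
\end{equation}
The same holds for $m'$, so $d^+<1$, and $0<\Theta_m<1$ everywhere.

For fixed $z$, consider the Lipschitz function
$$
y(s)=\Theta_m(z\cdot z(s))=e^{-s}\int_{-\infty}^se^t\,\one\{m(F(t;z))>0\}\,dt.
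$$
For almost all $s$ its derivative is $-y(s)$ or $1-y(s)$, and hence is not zero. If $\mathcal N$ is a Borel set of measure zero, then the derivative of a Lipschitz function vanishes almost everywhere on the preimage of $\mathcal N$. Thus $y^{-1}(\mathcal N)$ has measure zero. Integrating over $z$ and using the invariance of $\pr$, we get $\nu(\mathcal N)=0$. Therefore $\nu$ is absolutely continuous. It is supported on $[d^-,d^+]$ and has mean $\delta$, so $d^-<\delta<d^+$.
\end{proof}

\section{Approximating the race by Brownian motion: Proof of Theorem 2}

In this section and the next, $q$ is large and $r$ is fixed. Implied constants, and the positive constants $c_1,c_2,\dots$, depend at most on $r$. We write
$$
\ell=\log q,\qquad V=\phi(q)\ell,\qquad\eps_0=3\ell^8/q^2.
$$
When $m$ is the margin of $(a_1,\dots,a_r)$ we regard it as a function on $\R^r$. With $W=(W_1,\dots,W_r)$ we then put
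$$
A(\theta)=\meas\{0<u\leq1:\ m(W(u))>\theta\sqrt u\}.
$$
We shall deduce Theorem 2 from the following comparison.

\begin{pro}\label{sandwich}
There is a positive number $\theta\ll(\log\ell)/\sqrt\ell$ such that, for all $0\leq\eps\leq1$,
\begin{align*}
\nu([0,\eps])&\leq(1+2/\ell)\,\pr\big(A(\theta)\leq\eps+2\eps_0\big)+O(\ell^{32}/q),\\
\nu([0,\eps])&\geq(1-1/\ell)\,\pr\big(A(-\theta)\leq\eps-2\eps_0\big)-O(\ell^{32}/q).
\end{align*}
\end{pro}

\begin{proof}[Proof of Theorem 2]
Almost surely $A(\pm\theta)\to A(0)$ as $\theta\to0$. Hence Proposition \ref{sandwich} gives the weak convergence.

For the second part we need a standard consequence of the Cameron--Martin theorem. Let $H$ be an absolutely continuous path with $H(0)=0$ and $0<s^2=\int_0^1|H'|^2<\infty$. Suppose that $W$ and $W+H$ belong to a given set of paths with probabilities $e^{-J}$ and $e^{-J'}$. The $p$-th moment of the Cameron--Martin density is $\exp(p(p-1)s^2/2)$, so H\"older's inequality gives $J-J'\leq J/p+(p-1)s^2/2$. Taking $p=1+\sqrt{2J}/s$ we get $J-J'\leq s\sqrt{2J}$. By symmetry,
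\begin{equation}\label{shift}
\big|\sqrt J-\sqrt{J'}\big|\leq\sqrt2\,s.
\end{equation}

Now let $r=2$. By L\'evy's arcsine law \cite{Lev} we have $\pr(A(0)\leq y)=\frac2\pi\arcsin\sqrt y$. Put $u_*=\eps/\ell$, which exceeds $2\eps_0$, and
$$
H(u)=\big(\theta\min(\sqrt u,u/\sqrt{u_*}),\,0\big).
$$
Then $A(\pm\theta)$ differs by at most $u_*$ from the value of $A(0)$ for the path $W\mp H$. Moreover
$$
s^2=\theta^2\left(1+\frac14\log\frac1{u_*}\right)\ll\frac{(\log\ell)^3}{\ell}\log\frac1\eps.
$$
We apply \eqref{shift} to the events $A(0)\leq\eps(1\pm2/\ell)$. Their probabilities are $(1+O(1/\ell))\frac2\pi\arcsin\sqrt\eps$, so $J\ll\log(1/\eps)$, and
$$
|J-J'|\ll s\sqrt J+s^2\ll\frac{(\log\ell)^{3/2}}{\sqrt\ell}\log\frac1\eps.
$$
Proposition \ref{sandwich} thus gives upper and lower bounds of the required form, apart from the terms $O(\ell^{32}/q)$. These are negligible, because the main terms are at least $q^{-1+\eta/2+o(1)}$. The estimate for $\nu_{q;a,b}([1-\eps,1])$ follows on exchanging $a$ and $b$, since the two functions $\Theta_m$ involved add up to $1$ almost surely.
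\end{proof}

To prove Proposition \ref{sandwich} we observe the race on a geometric grid. Put
$$
u_0=\frac{\ell^2}{q^2},\qquad N=\left\lceil\ell^6\log\frac1{u_0}\right\rceil,\qquad h=\frac1N\log\frac1{u_0},\qquad u_k=u_0e^{kh}.
$$
Thus $u_N=1$, $N\ll\ell^7$ and $h\asymp\ell^{-6}$. Let $\mathcal G$ be the space of real functions which are constant on each $(u_{k-1},u_k]$, $1\leq k\leq N$, and vanish elsewhere, with the inner product of $L^2(du)$. For a real step function $g$ on $(0,1]$ we define
$$
\tilde g(\tau)=\int_0^1g(u)u^{-1/2+i\tau}du,\qquad B_a(g)=-\frac1{\sqrt V}\sum_{\chi\neq\chi_0}\overline\chi(a)\sum_{\gamma_\chi}z_{\gamma_\chi}\tilde g(\gamma_\chi).
$$
On pairing conjugate terms, $B_a(g)$ becomes a sum of independent variables $\re(z_\gamma w_\gamma)$, $\gamma\in\Gamma$, with $|w_\gamma|=2|\tilde g(\gamma)|/\sqrt V$. We write $B_a(u)$ for $B_a(\one_{(0,u]})$, so that
\begin{equation}\label{FB}
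\sqrt u\,F_a(\log u;z)=\sqrt V\,B_a(u)-C_q(a)\sqrt u.
\end{equation}
Our first lemma shows that, on $\mathcal G$, the $B_a$ have nearly the covariances of independent white noises.

\begin{lem}\label{cov}
For all reduced residues $a,b$ and all $g_1,g_2\in\mathcal G$ we have
$$
\ex\big(B_a(g_1)B_b(g_2)\big)=\one_{a=b}\langle g_1,g_2\rangle+O\left(\frac{\log\ell}{\ell}\|g_1\|\,\|g_2\|\right).
$$
\end{lem}

\begin{proof}
We may assume that $\|g_1\|=\|g_2\|=1$. Put $f_j(t)=e^{t/2}g_j(e^t)$ and $K(t)=\int f_1(s+t)f_2(s)ds$. The function $K$ is continuous, vanishes for $|t|\geq\log(1/u_0)$, and satisfies $|K|\leq1$ and $K(0)=\langle g_1,g_2\rangle$. Its Fourier transform $\widehat K(\tau)=\int K(t)e^{i\tau t}dt$ equals $\tilde g_1(\tau)\overline{\tilde g_2(\tau)}$. The $z_{\gamma_\chi}$ are orthonormal, and so
$$
V\,\ex\big(B_a(g_1)B_b(g_2)\big)=\sum_{\chi\neq\chi_0}\overline\chi(a)\chi(b)\sum_{\gamma_\chi}\widehat K(\gamma_\chi).
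$$
Let $\chi$ be induced by the primitive character $\chi^*$ of conductor $q_\chi^*$, and put $\mathfrak a=(1-\chi(-1))/2$. Weil's explicit formula (Theorem 5.12 of \cite{IK}) states that
\begin{equation}\label{weil}
\begin{aligned}
\sum_{\gamma_\chi}\widehat K(\gamma_\chi)={}&K(0)\log\frac{q_\chi^*}{\pi}+\frac1{2\pi}\int\widehat K(\tau)\re\frac{\Gamma'}{\Gamma}\left(\frac14+\frac{\mathfrak a+i\tau}2\right)d\tau\\
&-\sum_{n\leq1/u_0}\frac{\Lambda(n)}{\sqrt n}\big(\chi^*(n)K(\log n)+\overline{\chi^*}(n)K(-\log n)\big).
\end{aligned}
\end{equation}
It extends from smooth functions to our $K$ by mollification, since $\widehat K(\tau)$ decays like $\tau^{-2}$. We sum the three terms over $\chi$ separately.

By Proposition 3.3 of \cite{FiM} and Lemma 2.3 of \cite{La} we have
$$
\sum_{\chi\bmod q}\log\frac q{q_\chi^*}=\phi(q)\sum_{p|q}\frac{\log p}{p-1}\ll\phi(q)\log\ell.
$$
Hence the first term of \eqref{weil} contributes $\one_{a=b}K(0)V+O(\phi(q)\log\ell)$.

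Next, write $f_j(t)=\sum_k\alpha_kf(t-\log u_{k-1})$, where $f(t)=e^{t/2}\one_{(0,h]}(t)$. Then $\sum_k\alpha_k^2\asymp1/h$ and $\widehat f(\tau)\ll\min(h,1/|\tau|)$. By Parseval's identity, the integral of $|\tilde g_j|^2=|\widehat{f_j}|^2$ over $[2\pi n/h,2\pi(n+1)/h]$ is $O((1+|n|)^{-2})$ for every integer $n$. Therefore
$$
\int|\tilde g_j(\tau)|^2\log(|\tau|+2)\,d\tau\ll\log(1/h)\ll\log\ell.
$$
By Stirling's formula and the Cauchy--Schwarz inequality, the second term of \eqref{weil} contributes $O(\phi(q)\log\ell)$.

If $p|q$, then at most $\phi(q)/(p-1)$ characters have conductor prime to $p$. Replacing $\chi^*$ by $\chi$ in the third term therefore costs
$$
\ll\phi(q)\sum_p\frac{\log p}{(p-1)(\sqrt p-1)}\ll\phi(q).
$$
By orthogonality, what remains is
$$
\ll\phi(q)\max_{v}\sum_{\substack{n\leq q^2/\ell^2\\ n\equiv v\bmod q}}\frac{\log n}{\sqrt n}+\sum_{n\leq q^2/\ell^2}\frac{\Lambda(n)}{\sqrt n}\ll\phi(q)\Big(1+\sum_{1\leq j\leq q/\ell^2}\frac{\ell}{\sqrt{jq}}\Big)+\frac q\ell\ll\phi(q).
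$$
This proves the lemma.
\end{proof}

For $1\leq k\leq N$, let $Y_k$ be the vector with entries
$$
Y_{a,k}=\frac{B_a(u_k)-B_a(u_0)}{\sqrt{u_k}},\qquad\text{and let}\qquad Y^W_k=\frac{W(u_k)-W(u_0)}{\sqrt{u_k}}.
$$
Let $k_0$ be the least index with $u_{k_0}\geq\ell^6u_0$, so that $u_{k_0}+q^{-3}\leq\eps_0$. Given a margin $m$ and a sequence of vectors $y=(y_k)$, we put
$$
S_\theta(y)=\sum_{k_0<k\leq N}(u_k-u_{k-1})\,\one\{m(y_k)>\theta\}.
$$
By \eqref{lip} we have
\begin{equation}\label{Slip}
S_{\theta+2\zeta}(y)\leq S_\theta(y')\quad\text{whenever }|y-y'|_\infty\leq\zeta.
\end{equation}

\begin{lem}\label{grid}
Outside an event of probability $\exp(-c_1\ell^4)$ we have, for every margin $m$,
$$
S_{6/\ell}(Y)-\eps_0\leq\Theta_m\leq S_{-6/\ell}(Y)+\eps_0.
$$
Similarly, outside an event of probability $\exp(-c_1\ell^4)$ we have, for $|\theta|\leq1$,
$$
S_{\theta+6/\ell}(Y^W)-\eps_0\leq A(\theta)\leq S_{\theta-6/\ell}(Y^W)+\eps_0.
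$$
\end{lem}

\begin{proof}
Each $L(s,\chi)$ has $O(\log q(|j|+2))$ ordinates in $[j,j+1]$. Hence
\begin{equation}\label{count}
\sum_{\gamma\in\Gamma}\min\left(y^2,\frac1{\frac14+\gamma^2}\right)\ll yV\qquad\text{for }1/q\leq y\leq2.
\end{equation}
Thus $\sum|w_\gamma|^2\ll u_0$ for the variable $B_a(u_0)$, and $\sum|w_\gamma|^2\ll hu_k$ for the variable $B_a(u)-B_a(u_k)$, where $u_{k-1}<u\leq u_k$. By Hoeffding's inequality, each of the bounds
$$
|B_a(u_0)|\leq\ell^2\sqrt{u_0},\qquad|B_a(u)-B_a(u_k)|\leq\sqrt{u_k}/\ell
$$
fails with probability at most $2\exp(-c_2\ell^4)$. We sum over $a$, integrate over $u$ and apply Markov's inequality. Outside an event of probability $\exp(-c_1\ell^4)$, the first bound then holds for all $a$, and the second holds for all $a$ and all $u\in(u_0,1]$ outside a set of measure $q^{-3}$.

Take such a $u$ in $(u_{k-1},u_k]$, with $k>k_0$. Since $C_q(a)\ll q^{1/4}$, we deduce from \eqref{FB} that
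$$
\left|\sqrt{\frac u{Vu_k}}\,F(\log u;z)-Y_k\right|_\infty\leq\frac3\ell.
$$
As $\Theta_m=\meas\{0<u\leq1:m(F(\log u;z))>0\}$, the first assertion follows from \eqref{lip}.

Brownian motion satisfies the same two tail bounds. They give $|W(u)/\sqrt{u_k}-Y_k^W|_\infty\leq2/\ell$ for the corresponding $u$. Since $\theta\sqrt{u/u_k}=\theta+O(h)$, the second assertion follows as well.
\end{proof}

For the rest of this section we keep only the classes $a_1,\dots,a_r$, so that $Y\in\R^{rN}$. Let $G$ be a centered Gaussian vector with the same covariance matrix as $Y$. We compare the two by Lindeberg's replacement method.

\begin{lem}\label{lindeberg}
For all real $\theta$ and $y$ we have
$$
\pr(S_\theta(Y)\leq y)\leq\pr(S_{\theta+2/\ell}(G)\leq y)+O(\ell^{32}/q),
$$
and the same holds with $Y$ and $G$ exchanged.
\end{lem}

\begin{proof}
Let $\mathcal B=\{x\in\R^{rN}:S_\theta(x)\leq y\}$, and take neighborhoods in the maximum norm. We convolve the indicator function of the $1/(2\ell)$-neighborhood of $\mathcal B$ with a product of smooth probability densities, each obtained by rescaling a fixed one to $[-1/(2\ell),1/(2\ell)]$. The resulting function $f$ takes values in $[0,1]$, equals $1$ on $\mathcal B$, and vanishes outside the $1/\ell$-neighborhood of $\mathcal B$. Its partial derivatives of order $4$ are $O(\ell^4)$.

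We have $Y=\sum_{\gamma\in\Gamma}\re(z_\gamma\mathbf w_\gamma)$, where the entries of the vector $\mathbf w_\gamma$ are $O(V^{-1/2}(1+\gamma)^{-1})$. If the $z_\gamma$ are replaced by independent standard complex Gaussians, this sum has the law of $G$. We make the replacements one at a time, first in a finite partial sum and then passing to the limit. The two variables being exchanged have the same mixed moments up to order $3$. Hence Taylor's formula and \eqref{count} give
$$
\ex f(Y)-\ex f(G)\ll\ell^4\sum_{\gamma\in\Gamma}\frac{N^4}{V^2(1+\gamma)^4}\ll\frac{\ell^{32}}V\ll\frac{\ell^{32}}q.
$$
The lemma follows from \eqref{Slip}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sandwich}]
Let $\Sigma$ and $\Sigma_0$ be the covariance matrices of $G$ and $Y^W$. Every linear form in $Y$ equals $\sum_jB_{a_j}(g_j)$ for some $g_j\in\mathcal G$, and the same form in $Y^W$ has variance $\sum_j\|g_j\|^2$. Lemma \ref{cov} therefore gives
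$$
(1-\kappa)\Sigma_0\leq\Sigma\leq(1+\kappa)\Sigma_0
$$
as quadratic forms, for some positive $\kappa\ll(\log\ell)/\ell$. Consequently we have the identities in law
$$
\sqrt{1+\kappa}\,Y^W=G+G_1,\qquad G=\sqrt{1-\kappa}\,Y^W+G_2.
$$
Here $G_1$ and $G_2$ are centered Gaussian vectors, each independent of the other summand, whose entries have variance at most $2\kappa$. If $\zeta=\sqrt{40\kappa\log\ell}$, then
$$
\pr(|G_i|_\infty>\zeta)\leq2rN\ell^{-10}\leq1/\ell.
$$
Put $\theta_1=8/\ell+2\zeta$. By independence, \eqref{Slip} and the homogeneity of $m$, we get for every $y$
\begin{align*}
(1-1/\ell)\,\pr(S_{8/\ell}(G)\leq y)&\leq\pr(S_{\theta_1}(Y^W)\leq y),\\
(1-1/\ell)\,\pr(S_{-2\theta_1}(Y^W)\leq y)&\leq\pr(S_{-8/\ell}(G)\leq y).
\end{align*}
On the other hand, Lemmas \ref{grid} and \ref{lindeberg} show that, up to errors $O(\ell^{32}/q)$,
$$
\pr(S_{-8/\ell}(G)\leq\eps-\eps_0)\leq\pr(\Theta_m\leq\eps)\leq\pr(S_{8/\ell}(G)\leq\eps+\eps_0).
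$$
We combine these inequalities with the second part of Lemma \ref{grid}. This gives the proposition with $\theta=2\theta_1+6/\ell$.
\end{proof}

\section{Long stays in the first places: Proof of Theorem 3}

The event in Theorem 3 is too rare to be detected by Lemma \ref{lindeberg}. We therefore change the measure on $\T$ so that it becomes typical.

\begin{proof}[Proof of Theorem 3]
Let $m$ be the margin which expresses the inequalities of the theorem. Put $v_{a_j}=r+1-j$, and $v_a=0$ for the other classes, so that $m(v)=1$. Let $g\in\mathcal G$ be obtained by averaging $1/(2\sqrt u)$ over each interval $(u_{k-1},u_k]$. Then
$$
\int_{u_0}^{u_k}g=\sqrt{u_k}-\sqrt{u_0},\qquad\|g\|^2\leq\frac14\log\frac1{u_0}\leq\frac\ell2,
$$
and $|\tilde g(\tau)|\leq\ell$ by the Cauchy--Schwarz inequality. Write
$$
Z=5\ell\sum_{j=1}^rv_{a_j}B_{a_j}(g)=\sum_{\gamma\in\Gamma}\xi_\gamma,
$$
where $\xi_\gamma$ depends only on $z_\gamma$. We have $\xi_\gamma\ll\ell^2/\sqrt V$, so $|\xi_\gamma|<1$. Moreover $\ex Z^2\ll\ell^3$ by Lemma \ref{cov}. The Riesz product $\mathcal R=\prod_\gamma(1+\xi_\gamma)$ therefore converges in $L^2$, is nonnegative, and satisfies
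$$
\ex\mathcal R=1,\qquad\ex\mathcal R^2=\prod_\gamma(1+\ex\xi_\gamma^2)\leq\exp(c_3\ell^3).
$$

Under the measure $\mathcal R\,d\pr$ the $z_\gamma$ are still independent, and the mean of $Y_{a,k}$ is $\ex(ZY_{a,k})$. Now $Y_{a,k}=B_a(u_k^{-1/2}\one_{(u_0,u_k]})$, and this step function has norm at most $1$. Hence Lemma \ref{cov} gives, for every class $a$ and every $k>k_0$,
$$
\ex(ZY_{a,k})=5\ell\left(v_a\Big(1-\sqrt{u_0/u_k}\Big)+O\Big(\frac{\log\ell}{\sqrt\ell}\Big)\right)=5\ell v_a+o(\ell).
$$
By \eqref{count} and Hoeffding's inequality, under the new measure $Y_{a,k}$ deviates from this mean by more than $\ell$ with probability at most $2\exp(-c_4\ell^2)$. There are at most $qN$ pairs $(a,k)$. If no such deviation occurs, then $m(Y_k)\geq3\ell-o(\ell)$ for all $k>k_0$.

Thus the event $\mathcal E$ that $m(Y_k)>1$ for all $k>k_0$ satisfies $\ex(\mathcal R\one_{\mathcal E})\geq1/2$. By the Cauchy--Schwarz inequality,
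$$
\pr(\mathcal E)\geq\tfrac14\exp(-c_3\ell^3)>\exp(-c_1\ell^4).
$$
Lemma \ref{grid} now provides a point $z$ with $\Theta_m(z)\geq1-u_{k_0}-\eps_0\geq1-2\eps_0$. The first assertion and the bound for $d^+$ follow from Lemma \ref{transfer}(ii). The bound for $d^-$ follows on applying this to the reverse ordering.
\end{proof}

\section{The race among all classes: Proof of Theorem 4}

To arrange all the classes in a given order, we must control every sum $\Psi_\chi$ with great accuracy. We show that it can be prescribed exactly on a long interval.

\begin{pro}\label{exact}
There are absolute constants $c>0$ and $Q$ with the following property. Let $\chi$ have conductor $q^*\geq Q$, let $w\in\{0,-1\}$, and let $f$ be a smooth function on $\R$, which is real if $\chi$ is real. Then for every sufficiently small $\beta>0$ there is a point $z\in\T$ such that
$$
\Psi_\chi(t;z)=w+\beta f(t)\quad\text{for almost all }|t|\leq c\log\log q^*.
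$$
\end{pro}

The idea is that a cluster of neighboring zeros acts almost like a single frequency, whose coefficient can be chosen freely in a disc. This rests on the following elementary lemma.

\begin{lem}\label{section}
If $n\geq20$, there are continuous maps $\zeta_1,\dots,\zeta_n$ from the disc $|s|\leq n/8$ to the unit circle such that $\zeta_1(s)+\dots+\zeta_n(s)=s$.
\end{lem}

\begin{proof}
Put $n_2=\lfloor n/3\rfloor$, $n_1=n-2n_2$ and $v=(s-n_1)/n_2$. Then $0<|v|\leq2$. We take $n_1$ of the maps equal to $1$, and $n_2$ of them equal to each of
$$
\frac v{|v|}\left(\frac{|v|}2\pm i\sqrt{1-\frac{|v|^2}4}\right).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
We use A. Selberg's bound \cite{Se} for the argument of $L(s,\chi^*)$ under GRH, namely $S(t,\chi^*)\ll\log(q^*(|t|+3))/\log\log(q^*(|t|+3))$. It shows that an interval of length $\Delta\leq1$ centered at $\tau$ contains
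$$
\left(\frac\Delta{2\pi}+O\left(\frac1{\log\log q^*}\right)\right)\log\big(q^*(|\tau|+2)\big)
$$
ordinates of $L(s,\chi)$. Take $\Delta=C/\log\log q^*$, where $C$ is a large absolute constant.

Let $j$ and $k$ run over $\mathbb Z+\frac12$, and put $\tau_k=k\Delta$. Let $I_k=[\tau_k-\Delta/2,\tau_k+\Delta/2)$ and $I_{-k}=-I_k$ for $k>0$. Each ordinate $\gamma$ of $L(s,\chi)$ lies in exactly one $I_k$, and the number $n_k$ of ordinates in $I_k$ satisfies
$$
M_k/10\leq n_k\leq M_k,\qquad\text{where }M_k=\Delta\log\big(q^*(|\tau_k|+2)\big).
$$
Let $R\geq1$ be a large absolute constant, and put $L=1/(R\Delta)$. We shall prove the proposition with $c=1/(RC)$. By taking $Q$ large we ensure that $L\geq1$ and that all the $n_k$ are large.

Fix a smooth real function $\omega$ which equals $1$ on $[-1,1]$ and is supported on $[-2,2]$. The functions $e^{i\tau_kt}$ form an orthogonal basis on $(-\pi/\Delta,\pi/\Delta)$, and this interval contains $[-2L,2L]$. Hence every smooth $g$ satisfies
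\begin{equation}\label{expand}
g(t)=\sum_k[g]_k\,e_{\tau_k}(t)\quad(|t|\leq L),\qquad[g]_k:=\Big(\frac12+i\tau_k\Big)\frac\Delta{2\pi}\int\omega(t/L)g(t)e^{-i\tau_kt}dt,
\end{equation}
and the coefficients $[g]_k$ decay rapidly.

For $\gamma\in I_j$ put $D(\gamma,k)=[e_\gamma-e_{\tau_j}]_k$. These numbers measure the error made in moving $\gamma$ to the center of its cluster. We have
$$
[e_\tau]_k=\frac{\Delta L}{2\pi}\cdot\frac{\frac12+i\tau_k}{\frac12+i\tau}\,\widehat\omega\big(L(\tau-\tau_k)\big).
$$
Since $\widehat\omega$ is a Schwartz function and $L\geq1$, the derivative of this expression with respect to $\tau$ is $O(\Delta L^2(1+L|\tau-\tau_k|)^{-3})$. Therefore
$$
D(\gamma,k)\ll R^{-2}(1+|j-k|/R)^{-3}\qquad(\gamma\in I_j).
$$
As $\Delta\leq\min(M_k,1/R)$, we also have $M_j\leq M_k+\Delta^2|j-k|\leq M_k(1+|j-k|/R)$. It follows that $\sum_\gamma|D(\gamma,k)|\ll M_k/R$, with an absolute implied constant. We choose $R$ so large that
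\begin{equation}\label{small}
\sum_\gamma|D(\gamma,k)|\leq n_k/16\qquad\text{for all }k.
\end{equation}
Next, put $b_k=[w+\beta f]_k$. We have $[1]_k\ll1$, and the sequence $[f]_k$ is bounded. Hence $|b_k|\leq n_k/16$ for all $k$, provided that $Q$ is large and $\beta$ is small.

Let $\mathcal D$ be the product of the discs $|s_k|\leq n_k/8$. It is convex, and compact in the product topology. Applying Lemma \ref{section} to each cluster, we obtain continuous functions $z_\gamma(s)$ on $\mathcal D$, of modulus $1$, such that $\sum_{\gamma\in I_k}z_\gamma(s)=s_k$. Define
$$
\mathcal T(s)_k=b_k-\sum_\gamma z_\gamma(s)D(\gamma,k).
$$
By \eqref{small}, $\mathcal T$ maps $\mathcal D$ to itself. It is continuous, because each of these series converges uniformly. By the Schauder--Tychonoff theorem it has a fixed point $s$.

If $\chi$ is complex, the numbers $z_\gamma=z_\gamma(s)$ correspond to distinct coordinates of $\T$, and so they can be prescribed freely. If $\chi$ is real we need $z_{-\gamma}=\overline{z_\gamma}$. In that case we work on the closed convex subset of $\mathcal D$ where $s_{-k}=\overline{s_k}$. We apply Lemma \ref{section} only for $k>0$, and define $z_{-\gamma}(s)=\overline{z_\gamma(s)}$. Since $D(-\gamma,-k)=\overline{D(\gamma,k)}$ and $b_{-k}=\overline{b_k}$, this subset is preserved by $\mathcal T$, and so it contains a fixed point.

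In both cases \eqref{expand} gives, on $(-L,L)$,
\begin{align*}
\Psi_\chi(\cdot\,;z)&=\sum_js_je_{\tau_j}+\sum_j\sum_{\gamma\in I_j}z_\gamma(e_\gamma-e_{\tau_j})\\
&=\sum_k\Big(s_k+\sum_\gamma z_\gamma D(\gamma,k)\Big)e_{\tau_k}=\sum_kb_ke_{\tau_k}=w+\beta f.
\end{align*}
To justify the rearrangement, integrate against a smooth function $\varphi$ with compact support in $(-L,L)$. The integrals $\int\varphi\,e_\tau$ decay rapidly in $\tau$, so all the sums converge absolutely by \eqref{small}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 4]
In proving the first assertion we may assume that $q_0\geq Q$. Put $L=c\log\log q_0$. We divide $[-L,0]$ into intervals $J_\sigma$ such that
$$
\int_{J_\sigma}e^tdt=p_\sigma(1-e^{-L}).
$$
Let $\varphi_\sigma\geq0$ be a smooth function which is positive exactly on the interior of $J_\sigma$. Let $v_\sigma\in\R^{\phi(q)}$ be a vector whose entries have sum zero and are strictly ordered according to $\sigma$. Put $f=\sum_\sigma\varphi_\sigma v_\sigma$. The entries of $f$ have sum zero, so
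$$
f_a=\sum_{\chi\neq\chi_0}\overline\chi(a)f_\chi,\qquad\text{where }f_\chi=\frac1{\phi(q)}\sum_a\chi(a)f_a=\overline{f_{\overline\chi}}.
$$

Different pairs $\{\chi,\overline\chi\}$ involve disjoint sets of coordinates of $\T$, and $\Psi_{\overline\chi}=\overline{\Psi_\chi}$. We apply Proposition \ref{exact} to one character from each pair, with a common small $\beta>0$. This gives a point $z$ such that
$$
\Psi_\chi(t;z)=-\one_{\chi^2=\chi_0}-\beta f_\chi(t)
$$
for every $\chi\neq\chi_0$ and almost all $t\in[-L,0]$. The constant terms cancel the bias $C_q(a)$ in \eqref{F}, and hence $F(t;z)=\beta f(t)$ for these $t$.

If $m$ is the margin of $\sigma$, it follows that $\Theta_m(z)\geq p_\sigma(1-e^{-L})$. By Lemma \ref{transfer}(ii), there is a set of $X$ of positive lower logarithmic density on which
$$
\lambda_{q;\sigma}(X)\geq p_\sigma(1-e^{-L})-\frac{e^{-L}}{\phi(q)!}\qquad\text{for all }\sigma.
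$$
Since $\sum_\sigma\lambda_{q;\sigma}(X)\leq1=\sum_\sigma p_\sigma$, for these $X$ we obtain
$$
\sum_\sigma|\lambda_{q;\sigma}(X)-p_\sigma|\leq2\sum_\sigma\max\big(p_\sigma-\lambda_{q;\sigma}(X),0\big)\leq4e^{-L}=4(\log q_0)^{-c}.
$$
Taking $p_\sigma=1$ for a single $\sigma$ gives the estimate for $d^+_{q;\sigma}$.

For the converse, let $\sigma$ be an ordering in which all the classes congruent to $1$ modulo $q_0$ are ahead of all those congruent to $-1$. There are equally many of each kind, so $\sigma$ cannot hold at an integer $n$ with
$$
\pi(n;q_0,-1)>\pi(n;q_0,1)+q.
$$
Lemma \ref{path}, and hence Lemma \ref{transfer}(i), is unaffected when a counting function is changed by a bounded amount. Thus these integers have lower density at least $c(q_0)$, where $c(q_0)>0$ is the minimum in \eqref{min} for the race between $-1$ and $1$ modulo $q_0$. We conclude that $d^+_{q;\sigma}\leq1-c(q_0)$.
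\end{proof}

\begin{thebibliography}{99}

\bibitem{Da} H. Davenport, \emph{Multiplicative number theory}, third edition, Graduate Texts in Mathematics 74, Springer, New York, 2000.

\bibitem{FiM} D. Fiorilli and G. Martin, \emph{Inequities in the Shanks--R\'enyi prime number race: an asymptotic formula for the densities}, J. Reine Angew. Math. 676 (2013), 121--212.

\bibitem{FK} K. Ford and S. Konyagin, \emph{Chebyshev's conjecture and the prime number race}, IV International Conference ``Modern Problems of Number Theory and its Applications'' (Tula, 2001), Part II, Moscow, 2002, 67--91.

\bibitem{HL} A. J. Harper and Y. Lamzouri, \emph{Orderings of weakly correlated random variables, and prime number races with many contestants}, Probab. Theory Related Fields 170 (2018), 961--1010.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Colloquium Publications 53, American Mathematical Society, Providence, 2004.

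\bibitem{Ka1} J. Kaczorowski, \emph{A contribution to the Shanks--R\'enyi race problem}, Quart. J. Math. Oxford Ser. (2) 44 (1993), 451--458.

\bibitem{Ka2} J. Kaczorowski, \emph{On the distribution of primes (mod 4)}, Analysis 15 (1995), 159--171.

\bibitem{KT} S. Knapowski and P. Tur\'an, \emph{Comparative prime-number theory I}, Acta Math. Acad. Sci. Hungar. 13 (1962), 299--314.

\bibitem{La} Y. Lamzouri, \emph{Large deviations of the limiting distribution in the Shanks--R\'enyi prime number race}, Math. Proc. Cambridge Philos. Soc. 153 (2012), 147--166.

\bibitem{Leu} S.-K. Leung, \emph{Joint distribution of primes in multiple short intervals}, preprint, 2024.

\bibitem{Lev} P. L\'evy, \emph{Sur certains processus stochastiques homog\`enes}, Compositio Math. 7 (1939), 283--339.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. 3 (1994), 173--197.

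\bibitem{Se} A. Selberg, \emph{Contributions to the theory of Dirichlet's $L$-functions}, Skr. Norske Vid.-Akad. Oslo I (1946), no. 3, 1--62.

\end{thebibliography}

\end{document}
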